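# Limits of partial control in hyperchaotic delay-coordinate maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Partial control confines a chaotic trajectory with a control bound $u_0$ smaller than the disturbance bound $\xi_0$. For delay-coordinate maps, where only one variable can be acted on, its feasibility has been shown numerically for particular maps and disturbances. Here we prove upper and lower bounds on the smallest ratio $u_0/\xi_0$ as $\xi_0\to0$. They apply to maps with a dominant expanding direction, for any number of delays and of positive Lyapunov exponents. There are open sets of hyperchaotic maps that can be partially controlled for every small disturbance. There are also open sets, with arbitrarily large entropy, for which the smallest ratio tends to one. A thin obstacle can be avoided with any ratio above $e^{-\chi}$, where $\chi$ is the maximal Lyapunov exponent of the least unstable orbit, and this value is sharp. For linear expanding maps with a dominant multiplier and escape rate $\kappa$, the best value of $\xi_0/u_0$ differs from $e^{\chi-\kappa}$ by at most 3.

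## I. Introduction

A system with memory, or one observed through a single variable, is naturally described by a delay-coordinate map. Such maps are often chaotic, and their trajectories may reach dangerous states or leave the region where the system should operate. Partial control prevents this with a control weaker than the disturbance.

The phenomenon was established for the tent map [1] and for planar horseshoes [2,3], both of which have one unstable direction. Later work has mainly developed ways of computing safe sets: the Sculpting Algorithm [4], the safety function [5] and machine learning [6]. The method has also been used to avoid extreme values on an attractor [7].

Capeáns, Sabuco and Sanjuán [8] adapted it to delay-coordinate maps. They computed safe sets on grids, at particular values of $\xi_0$, for the cubic map, the standard map and a three-dimensional Hénon map, which they presented as the first hyperchaotic example. They also observed that the ratio $u_0/\xi_0$ tends to decrease as the maximal Lyapunov exponent grows. We know of no theorem on partial control with several positive exponents, nor of a general lower bound for the ratio.

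Our goal is to provide both. Theorem 1 bounds the ratio from below by the dimension of the invariant set along its most unstable direction. Theorem 2 gives a sufficient condition for partial control at every small disturbance. Theorem 3 turns the observation of [8] into a sharp estimate. None of these limits the number of unstable directions.

Several ideas come from elsewhere. The hypothesis of Theorem 2 is a two-branch version of the covering property of blenders [9,10], and its strategy of moving between gaps goes back to [1,2]. Theorem 3 adapts a halving argument from Schmidt's game [11,12], which has been played on unstable leaves in [13]. The obstruction behind Theorem 1 is related to the flatness of invariant sets without strong connections [14].

Section II contains the general bounds. Section III applies them to the cubic map, the standard map and two hyperchaotic families. We close with open problems and conclusions.

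## II. Partial control of delay-coordinate maps under small disturbances

Let $x_n$ belong to the line or to a circle, let $f$ be $C^2$, and consider

$$x_n=f(x_{n-1},\dots,x_{n-m})+\xi_n+u_n,\qquad |\xi_n|\le\xi_0,\quad |u_n|\le u_0 .$$

The control $u_n$ is chosen after $\xi_n$ is known. With $q_n=(x_n,\dots,x_{n-m+1})$ and $e=(1,0,\dots,0)$, this becomes

$$q_n=F(q_{n-1})+w_ne,\qquad w_n=\xi_n+u_n .$$

We call $w_n$ the *push*, a solution a *trajectory*, and a solution with zero pushes an *orbit*.

Let $Q$ be compact. A nonempty set $S\subset Q$ is *safe* if, for every $q\in S$ and $|\xi|\le\xi_0$, some $|u|\le u_0$ gives $F(q)+(\xi+u)e\in S$. If a strategy keeps the trajectory in $Q$ from a fixed time on, the states it can reach from that time on form a safe set.

Let $\rho(\xi_0)$ be the infimum of the ratios $u_0/\xi_0$ for which a safe set exists, and put

$$\rho_-=\liminf_{\xi_0\to0}\rho(\xi_0),\qquad \rho_+=\limsup_{\xi_0\to0}\rho(\xi_0).$$

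We assume that the set $\Lambda$ of complete orbits $(z_n)_{n\in\mathbb Z}$ in $Q$ is nonempty. Then $\rho\le1$, since the control can cancel the disturbance.

### A. The dominant direction

We say that $F$ has a *dominant direction* on $Q$ if a neighborhood of $Q$ carries a continuous field of cones $\mathcal C=K\cup(-K)$ with the following properties. Each $K$ is closed and convex, has nonempty interior and contains no line. Whenever $q$ and $F(q)$ lie in the neighborhood, $DF(q)$ sends the nonzero vectors of $\mathcal C(q)$ into the interior of $\mathcal C(F(q))$. It also expands them by a uniform factor greater than one, in some continuous field of norms.

The remaining directions may expand, contract or be neutral. A regular $C^1$ arc tangent to the cones is called *strong*, and $|\gamma|$ denotes its length.

Below, $c$ and $C$ are positive constants independent of $\xi_0$, of the trajectory and of time, and $\asymp$ means equality up to such factors. The number $\Gamma\ge2$ bounds $\|DF\|$ near $Q$.

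We use the Perron–Frobenius theorem for products of matrices, which follows from the uniform contraction of Hilbert's projective metric [15]. Let $(z_n)_{n\ge0}$ be a finite or infinite trajectory in $Q$ with small pushes, and put $A_{n,k}=DF(z_{n-1})\cdots DF(z_k)$. Then there are unit vectors $v_n\in\mathcal C(z_n)$, covectors $\omega_n$ and numbers $G_n>0$, with $G_0=1$ and $\omega_n(v_n)=1$, such that

$$A_{n,k}v_k=\frac{G_n}{G_k}v_n,\qquad \omega_nA_{n,k}=\frac{G_n}{G_k}\omega_k,\qquad \frac{G_n}{G_k}\ge c\,\nu^{n-k},$$

$$\Big\|A_{n,k}-\frac{G_n}{G_k}v_n\omega_k\Big\|\le C\theta^{n-k}\frac{G_n}{G_k}. \tag{1}$$

Moreover, $\|\omega_n\|\le C$ and $|\omega_n(v)|\ge c|v|$ on $\mathcal C(z_n)$. The constants $\nu>1$ and $\theta<1$ are uniform, and we take $\theta\ge\nu^{-1/2}$. In particular, $\|A_{n,k}\|\asymp G_n/G_k$.

The *gain* of a push at time $n$ is $s_n=\omega_n(e)/G_n$. Some gains may vanish. However, the delay structure makes the vectors $A_{n+m,k}e$, $n<k\le n+m$, a triangular basis with unit diagonal. On this basis $\omega_{n+m}$ takes the values $G_{n+m}s_k$. Hence

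$$\max_{n<k\le n+m}|s_k|\ \asymp\ \sum_{k>n}|s_k|\ \asymp\ 1/G_n. \tag{2}$$

**Lemma 1.** *Let $z$ be as above, and let $z'$ be another trajectory, with pushes $w'_k$.*

*(a) If $z'$ also lies in $Q$, has small pushes, and $\sum_{k<n}|z'_k-z_k|$ is bounded, then $\|A'_{n,0}\|\asymp\|A_{n,0}\|$.*

*(b) Put $E=|z'_0-z_0|+\sum_{k\le n}|w'_k-w_k|/G_k$. If $EG_n$ is small enough, then $|z'_n-z_n|\le CEG_n$.*

*(c) Suppose that $z$ is infinite, $z'_0=z_0$, and all pushes are at most $2\xi_0$. If $\xi_0G_n$ is small enough, then*

$$z'_n-z_n=\xi_0G_n\big[\,y\,v_n+O(\theta^n+\xi_0G_n)\big],\qquad y=\frac1{\xi_0}\sum_{k\ge1}s_k(w'_k-w_k). \tag{3}$$

*Proof.* Variation of constants gives

$$\frac{\|A'_{n,0}\|}{G_n}\le C+C\sum_{k<n}|z'_k-z_k|\,\frac{\|A'_{k,0}\|}{G_k}.$$

Gronwall's inequality and symmetry prove (a).

For $\Delta_n=z'_n-z_n$, Taylor's formula gives

$$\Delta_n=A_{n,0}\Delta_0+\sum_{k=1}^n(w'_k-w_k)A_{n,k}e+O\Big(\sum_{k<n}\frac{G_n}{G_k}|\Delta_k|^2\Big).$$

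The linear terms are at most $C_0EG_n$. If $|\Delta_k|\le2C_0EG_k$ for $k<n$, the remainder is $O((EG_n)^2)$, because $\sum_{k<n}G_k\le CG_n$. Induction proves (b).

For (c), insert (1) in the linear terms and use $\sum_{k\le n}\theta^{n-k}/G_k+\sum_{k>n}1/G_k\le C\theta^n$. ∎

Part (a) gives *bounded distortion*. Suppose that a strong arc and its first $n$ images lie in $Q$, and that the last image has bounded length. The lengths decrease geometrically backward in time. Hence, for $i\le n$, the map $F^i$ stretches every subarc by a factor $\asymp\|DF^i(q)\|$, where $q$ is any point of the arc.

### B. A lower bound on the control

Two quantities enter the bound. The first is the largest one-step decay of the gains,

$$M=\sup_{z\in\Lambda}\ \frac{|s_0|}{\sup_{k\ge1}|s_k|}.$$

It does not depend on the choices in (1), since $|s_k|=\lim_n|A_{n,k}e|/G_n$. By (2) and $s_k\to0$, we have $1<M<\infty$. For a linear map, $M$ is the modulus of the largest multiplier.

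The second is a dimension. For $z\in\Lambda$, the *strong slice*

$$W_\varepsilon(z)=\big\{z'_0:\ z'\in\Lambda,\ \ |z'_{-k}-z_{-k}|\,\|DF^k(z_{-k})\|\le\varepsilon\ \text{ for all }k\ge0\big\}$$

is the part of the invariant set on the local strong unstable curve of $z$. Let $d$ be the infimum of the $\alpha\ge0$ with the following property: for all $z$, all small $\varepsilon$ and all $\varepsilon'\le\varepsilon$, an $\varepsilon'$-separated subset of $W_\varepsilon(z)$ has at most $C_\alpha(\varepsilon/\varepsilon')^\alpha$ points.

**Theorem 1.** *If $F$ has a dominant direction on $Q$ and $d<1$, then*

$$\rho_-\ge M^{-d}.$$

*In particular, if $d=0$, then $\rho(\xi_0)\to1$.*

*Proof.* Otherwise there are $\alpha\in(d,1)$ and a sequence $\xi_0\to0$ for which safe sets exist with ratio $\rho=M^{-\alpha}$. In each safe set choose an infinite trajectory $z$ with pushes at most $2\xi_0$. Place its time origin after a transient whose length tends to infinity.

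Along a subsequence, these trajectories converge to an element of $\Lambda$, and $v_n,\omega_n,G_n$ converge too. Let $\hat s_n$ be the limiting gains. The bound $|s_n|\le C\nu^{-n}$ gives $\sum_n|s_n-\hat s_n|\to0$. Put $r_n=\sup_{k>n}|\hat s_k|$. Then $r_0\asymp1$, $r_n\to0$ and $r_{n-1}\le Mr_n$.

*Step 1: the controlled trajectories must branch.* Let $Y_n$ be the set of sums $\xi_0^{-1}\sum_{k\le n}\hat s_kw'_k$ over all trajectories that start at $z_0$, stay in the safe set and have pushes at most $2\xi_0$. Thus $Y_0=\{0\}$. Every disturbance has an admissible response, so

$$Y_{n-1}+[-|\hat s_n|,|\hat s_n|]\ \subset\ Y_n+[-\rho|\hat s_n|,\rho|\hat s_n|].$$

Let $V_n(t)$ be the Lebesgue measure of $Y_n+[-t,t]$. The inclusion gives

$$V_{n-1}(r_{n-1})\le V_n\big(r_{n-1}-(1-\rho)|\hat s_n|\big).$$

Also $V_n(\mu t)\le\mu V_n(t)$ for $\mu\ge1$, since every component of $Y_n+[-t,t]$ has length at least $2t$.

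Put $\mu=r_{n-1}/r_n\in[1,M]$. If $\mu=1$, then $V_{n-1}(r_{n-1})\le V_n(r_n)$. If $\mu>1$, then $r_{n-1}=|\hat s_n|$, and $\rho\le\mu^{-\alpha}$ gives

$$V_{n-1}(r_{n-1})\le V_n(\rho\mu r_n)\le\max(1,\rho\mu)\,V_n(r_n)\le\mu^{1-\alpha}V_n(r_n).$$

Multiplying these inequalities, we obtain $V_T(r_T)\ge2r_T(r_0/r_T)^\alpha$ for every $T$. Hence, for any $A>0$, a maximal $Ar_T$-separated subset of $Y_T$ has at least $(r_0/r_T)^\alpha/(A+1)$ points.

*Step 2: the branches produce a strong slice.* Fix $T$, and continue the corresponding trajectories forever in the safe set. By (2), $\sum_{k>T}|\hat s_k|\le Cr_T$. Choose $A$ large, independently of $T$. For small $\xi_0$, the values of $y$ in (3) are then $2r_T$-separated.

Fix $\varepsilon$ much smaller than $r_T$, and let $N$ be the first time with $\xi_0G_N\ge\varepsilon$. Then $N\to\infty$ as $\xi_0\to0$. By (3), the states at time $N$ are $\varepsilon r_T$-separated. By Lemma 1(b), each trajectory satisfies

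$$|z'_{N-k}-z_{N-k}|\,\|A_{N,N-k}\|\le C_1\varepsilon,\qquad 0\le k\le N,$$

with $C_1$ independent of $T$ and $\varepsilon$.

Move the time origin to $N$ and let $\xi_0\to0$ along a subsequence. The trajectories converge to elements of $\Lambda$. We obtain a slice $W_{C_1\varepsilon}$ containing at least $c\,r_T^{-\alpha}$ points that are $\varepsilon r_T$-separated. Since $r_T$ and $\varepsilon$ can be arbitrarily small, $d\ge\alpha$. This is a contradiction. ∎

### C. A sufficient condition for partial control

Let $Q'$ be a compact set whose $3\delta$-neighborhood lies in $Q$, and let $\mathcal D$ be a nonempty family of strong arcs in $Q'$. A strong arc is *admissible* if, after reparametrization, it is within uniform distance $\delta$ of a member of $\mathcal D$. We call $\mathcal D$ a *double covering* if, for some integer $p$, the following hold.

1. The lengths of the admissible arcs lie between two positive constants.
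2. Every admissible arc contains two subarcs at least $\delta$ apart along it. Each is mapped onto a member of $\mathcal D$ by some $F^j$ with $1\le j\le p$, and its first $j$ images lie in $Q'$.

**Theorem 2.** *If $F$ has a dominant direction on $Q$ and a double covering, then $\rho_+<1$.*

The controller will cancel errors only along the dominant direction. Errors in the other unstable directions grow, and we must show that the covering absorbs them.

*Proof. Live arcs.* A strong arc $\gamma$ is *live*, of depth $L$, if $F^L\gamma$ is admissible and

$$F^i\gamma\ \text{ lies within }\ \delta(2-\theta^{L-i})\ \text{ of }Q',\qquad 0\le i\le L. \tag{4}$$

Its *children* are the two subarcs corresponding to those in condition 2. They are live, of depths $L'>L$.

A child satisfies (4) with a margin of at least $\delta_1\theta^{L'-i}$, where $\delta_1=\delta\min(1,\theta^{-1}-1)$. Its $L'$th image belongs to $\mathcal D$. This gives the following stability property.

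**(S)** A strong arc obtained by deforming a child is live if the deformation moves the $i$th image by at most $\delta_1\theta^{L'-i}$, for $0\le i\le L'$.

By bounded distortion, each child and the gap between the children occupy at least a fixed fraction $c_1$ of a live arc. Also, $|F^i\gamma|\le C\theta^{2(L-i)}$, and $L\to\infty$ as $|\gamma|\to0$.

*Stations.* Let $a>0$ be a small constant and put $b=c_1a/(2\Gamma)$. A point $q$ is a *station* if it lies on a strong arc of length at most $a\xi_0$ that has a live subarc on each side of $q$. We require the lengths of these subarcs, and their distances to $q$ along the arc, to be at least $b\xi_0$.

The midpoint of the gap of a live arc with length in $[a\xi_0/\Gamma,a\xi_0]$ is a station. Such arcs exist: take a sufficiently short descendant of a member of $\mathcal D$, and iterate it until its length enters this interval.

We show that the controller can always pass from one station to another, with $u_0=(1-\eta)\xi_0$. The constants are chosen in the order $a$, then an integer $J$ and $\eta$, then $\xi_0$.

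*One round.* In each of the two live subarcs, take successive children until first reaching an arc $\beta$ with $|\beta|\le a\xi_0\Gamma^{-m}$. This may be the subarc itself. Let $T$ be the largest integer such that $|F^i\beta|\le a\xi_0$ for all $i\le T$. Since $|\beta|\ge c\,a\xi_0$, we have $m\le T\le T_0$ for a constant $T_0$. Let $q^*\in\beta$ be the point that $F^T$ sends to the midpoint of the gap of $F^T\beta$. There is one such target on each side of $q$.

Apply (1) to the first $T_0+J$ iterates of a point in one of the live subarcs. The control is as follows.

1. Choose $k\in\{1,\dots,m\}$ with $|s_k|\ge c$, which is possible by (2).
2. At all times $n\ne k$ of the round, use $u_n=-(1-\eta)\xi_n$.
3. At time $k$, choose the target for which $\omega_0(q^*-q)/s_k$ has the sign of $\xi_k$ (either target if $\xi_k=0$). Make $w_k$ equal to this number.
4. End the round at the time $T$ associated with that target.

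Because the arc is strong, the two targets give opposite signs, and $cb\xi_0\le|w_k|\le Ca\xi_0$. Fix $a$ with $Ca\le1/2$. For $\eta\le\min(cb,1/2)$,

$$|u_k|=|w_k-\xi_k|\le\max(|w_k|,\ \xi_0-|w_k|)\le(1-\eta)\xi_0 .$$

During the round the trajectory stays within $O(\xi_0)$ of the reference orbit. By (4), it remains in $Q$.

*The end of the round is a station.* Put $h=q_T-F^T(q^*)$. Linearization over at most $T_0$ steps gives $|h|\le C\xi_0$ and

$$\omega_T(h)=G_T\Big[\omega_0(q-q^*)+\sum_{n=1}^Ts_nw_n\Big]+O(\xi_0^2)=O(\eta\xi_0+\xi_0^2). \tag{5}$$

The translated arc $F^T\beta+h$ passes through $q_T$. It is strong, since the tangents of $F^T\beta$ lie uniformly inside the cones. It remains to check (S) for the two translated children of $F^T\beta$.

Let $x$ lie in one of these children, of depth $L'$. Put $g_i=\|DF^i(x)\|$ and $D_i=|F^i(x+h)-F^i(x)|$. The child has length at least $b\xi_0$, so bounded distortion gives

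$$\xi_0g_i\le C\theta^{2(L'-i)},\qquad 0\le i\le L'. \tag{6}$$

For $i<J$, Lemma 1(b) and (6) give $D_i\le C\theta^{L'-J}\theta^{L'-i}$. This is small enough for (S), because $L'\to\infty$ as $\xi_0\to0$.

At $i=J$, equations (1) and (5) give

$$D_J=|A_{T+J,T}h|+O_J(\xi_0^2)\le C\big(\eta+\theta^J+o(1)\big)\,\xi_0g_J ,$$

with $C$ independent of $J$ and $\eta$. Take $J$ large and $\eta$ small. By (6), Lemma 1(b) applies from time $J$ up to time $L'$, and yields

$$D_i\le C\big(\eta+\theta^J+o(1)\big)\,\xi_0g_i\le\delta_1\theta^{L'-i}.$$

Thus both translated children are live, and $q_T$ is a station. Repeating the rounds proves that $\rho(\xi_0)\le1-\eta$ for all small $\xi_0$. ∎

**Corollary.** *Let $F$ be a diffeomorphism. Suppose that the interior of $Q$ contains a hyperbolic periodic orbit with one unstable direction and a transverse homoclinic orbit to it. Then $\rho_+<1$. For $m=2$, it is enough that the interior of $Q$ contain a compact invariant set of positive topological entropy.*

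*Proof.* The closure of the homoclinic orbit is hyperbolic. Shrink $Q$ to a neighborhood of it on which the unstable cones define a dominant direction, and let $Q'$ be a smaller neighborhood.

Take a short arc $\gamma_0$ of the local unstable manifold, with a periodic point and a homoclinic point in its interior. Let $\mathcal D$ consist of the strong arcs within $\delta$ of $\gamma_0$. For small $\delta$, every admissible arc crosses the stable manifold near both points, at angles bounded from below. By the inclination lemma, a fixed large iterate maps a short subarc around each crossing onto a member of $\mathcal D$. The intermediate images stay in $Q'$ if $\gamma_0$ is short enough. So $\mathcal D$ is a double covering.

For the last assertion we use Katok's theorem [16]. For a $C^2$ surface diffeomorphism, every neighborhood of the support of an ergodic measure of positive entropy contains a horseshoe. ∎

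### D. Thin obstacles and the maximal Lyapunov exponent

Suppose now that $F(Q)\subset\operatorname{int}Q$ and that we wish to avoid a compact set $\Sigma\subset Q$. We call $\Sigma$ *thin* if a $C^2$ function $\phi$, defined near $\Sigma$, vanishes on $\Sigma$ and satisfies $d\phi(v)\ne0$ for all nonzero cone vectors there. Finite sets and hypersurfaces transverse to the cones are examples. Put

$$Q_h=\{q\in Q:\operatorname{dist}(q,\Sigma)\ge h\},\qquad \chi=\liminf_{n\to\infty}\frac1n\min_{q\in Q}\log\|DF^n(q)\| .$$

Thus $\chi$ is the maximal Lyapunov exponent of the least unstable orbit.

**Theorem 3.** *Let $F$ have a dominant direction on $Q$, and let $\Sigma$ be thin. For every $\rho>e^{-\chi}$ there is $h>0$ such that $Q_h$ contains a safe set with $u_0=\rho\xi_0$ for all sufficiently small $\xi_0$.*

*Proof.* We may assume $\rho<1$. For small $\xi_0$ all trajectories stay in $Q$. Divide time into blocks of $p$ steps. In each block, measure time from its beginning and let $z$ be the orbit of its initial state. The number in (3) is then $y=\xi_0^{-1}\sum_{k\ge1}s_kw_k$, where the sum includes the pushes of later blocks.

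*Step 1: avoiding finitely many values of $y$.* Fix $\rho'\in(e^{-\chi},\rho)$ and put $R_n=\sum_{k>n}|s_k|$. By (2), we can choose $t$, independently of the orbit, such that

$$R_{n+t}\le(\rho')^tR_n\quad\text{for all }n,\qquad 4(\rho')^t\le\rho-\rho' .$$

Any $t$ consecutive times therefore include an $n$ with $R_n\le\rho'R_{n-1}$. At such a time the controller knows

$$Y=\xi_0^{-1}\Big(\sum_{k<n}s_kw_k+s_n\xi_n\Big).$$

If it applies $u_k=\rho\xi_0\operatorname{sign}s_k$ for $n\le k<n+t$, then, whatever happens afterward,

$$y-Y\ \ge\ \rho|s_n|-(1-\rho)R_n-2R_{n+t-1}\ =\ \rho R_{n-1}-R_n-2R_{n+t-1}\ \ge\ \tfrac12(\rho-\rho')R_{n-1}.$$

The opposite controls give the same bound for $Y-y$.

Given a list of forbidden values, at least half lie on one side of $Y$, and the controller moves away from that side. This takes at most $2t$ steps, including the wait. It then repeats the maneuver for the remaining values.

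Let $C_2$ be the integer chosen in Step 2, and fix $p\ge2t\,(1+\log_2(C_2p))$. Within one block, the controller can ensure that $y$ is at distance at least $\beta=c\,\Gamma^{-p}$ from any $C_2p$ prescribed numbers.

*Step 2: assigning future times to blocks.* For a small $\varepsilon$, let $N$ be the first time with $\xi_0\|DF^N(z_0)\|>\varepsilon$. The *window* of the block is $N-C_2p\le j<N$. In it,

$$c\,\varepsilon\,\Gamma^{-C_2p}\le\xi_0G_j\le C\varepsilon .$$

Let $q$ be the state at the end of the block. By Lemma 1(b), its orbit stays within $C\xi_0G_j$ of $z_j$ for $p\le j\le N$. These distances have bounded sum, so Lemma 1(a) gives

$$\xi_0\|DF^{N-p}(q)\|\ge c\,\Gamma^{-p}\varepsilon .$$

Another $C_2p$ iterations multiply the left side by at least $c\,\nu^{C_2p}$. It then exceeds $\varepsilon$, for a suitable $C_2$ independent of $p$ and $\varepsilon$. Hence the next window starts no later than time $N$. The windows thus cover all times from the beginning of the first one.

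*Step 3: avoiding $\Sigma$.* For $j$ in the window and small $\xi_0$, equation (3) gives

$$q_j-z_j=\xi_0G_j\,[\,yv_j+O(\varepsilon)\,],\qquad |q_j-z_j|\le C_3\varepsilon .$$

If $\operatorname{dist}(z_j,\Sigma)>2C_3\varepsilon$, then $q_j$ is at distance at least $C_3\varepsilon$ from $\Sigma$. Otherwise $|d\phi(v_j)|\ge c$, with $d\phi$ evaluated at $z_j$, and

$$\phi(q_j)=\xi_0G_j\,d\phi(v_j)\,[\,y-y_j+O(\varepsilon)\,],\qquad y_j=-\frac{\phi(z_j)}{\xi_0G_j\,d\phi(v_j)} .$$

The numbers $y_j$ are known at the beginning of the block, so Step 1 applies to them. Choosing $\varepsilon$ much smaller than $\beta$ gives $|\phi(q_j)|\ge c\,\beta\varepsilon\,\Gamma^{-C_2p}$. In both cases the distance to $\Sigma$ has a positive lower bound $h$ independent of $\xi_0$. ∎

## III. Application to chaotic and hyperchaotic maps

### A. The two-dimensional cubic map and the standard map

Both maps have the form $x_{n+1}+bx_{n-1}=g(x_n)$. Suppose that $g$ is strictly monotone on compact intervals $B_n$, and that

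$$g(B_n)\supset B_{n+1}+bB_{n-1}\quad\text{for all }n. \tag{7}$$

Solving for $x_n$ defines a continuous self-map of $\prod_nB_n$. By the Schauder–Tychonoff theorem, there is an orbit with $x_n\in B_n$. This is a familiar device from the anti-integrable limit [17].

For the cubic map of [8], $g(x)=2.75x-x^3$ and $b=0.2$. Take the following intervals.

| Interval | Its image contains | Condition (7) requires at most |
|---|---|---|
| $I_1=[0.1,0.5]$ | $[0.274,1.25]$ | $[0.4,1.228]$ |
| $I_2=[0.65,0.9]$ | $[1.513,1.746]$ | $[1.52,1.74]$ |
| $I_3=[1.5,1.64]$ | $[0.1,0.75]$ | $[0.23,0.68]$ |

Condition (7) holds for every concatenation of the words $I_1I_2I_3$ and $I_1I_1I_2I_3$. The intervals are disjoint, so these orbits form a set of positive entropy. By the symmetry $x\mapsto-x$ and the Corollary, $\rho_+<1$ for $Q=[-2,0]^2$, the half of the attractor selected in [8].

For the standard map of [8], $g(x)=2x+4.8176\sin x$ modulo $2\pi$, and $b=1$. Take $I_1=[0,0.3]$ and $I_2=[0.9,1.3]$. Then

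$$g(I_1)\supset[0,2],\qquad g(I_2)-2\pi\supset[-0.7,0.9].$$

Concatenations of $I_2I_1I_1$ and $I_2I_1I_1I_1$ require only $[0,1.6]$ and $[0,0.6]$, respectively. Hence $\rho_+<1$ for $Q=[-1.4,1.4]^2$. In this square $g'>2.8$, so all its complete orbits are hyperbolic and none belongs to a KAM island.

### B. Hyperchaotic maps with an arbitrary number of delays

Let $x_n\in\mathbb R/\mathbb Z$ and $Q=I^m$, where $I$ is a closed arc of length $\ell<1$. For a number $r\ge1$, put

$$B=\sum_{j=2}^m r^{1-j}\max|\partial_jf|,\qquad \lambda_-=\min|\partial_1f|-B,\qquad \lambda_+=\max|\partial_1f|+B .$$

Assume that $\lambda_->r$. On the cone $\{v:|v_j|\le r^{1-j}|v_1|\text{ for all }j\}$, the derivative multiplies $|v_1|$ by a factor in $[\lambda_-,\lambda_+]$. The cone is therefore strictly invariant and defines a dominant direction.

**Theorem 4.** *Under this assumption:*

*(a) if $(\lambda_++1)\ell<1$, then $\rho(\xi_0)\to1$;*

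*(b) if $(\lambda_--1)\ell>2$, then $\rho_+<1$.*

*Proof.* (a) Take two orbits that define points of the same slice $W_\varepsilon(z)$, with $\varepsilon$ small. Let $\Delta_n$ be the difference of their scalar variables, lifted so that it is small for $n\le0$ and continued with the lift of $f$. By the mean value theorem, $\Delta_n$ solves a linear recurrence whose coefficients obey the same bounds as the derivatives of $f$.

We have $|\Delta_{-k}|\le C\lambda_-^{-k}$. Thus, for each $n_0\le0$, the quantity $r^{-n}|\Delta_n|$ attains its maximum over $n\le n_0$. At that time the difference vector is in the cone. By invariance it is in the cone at all times.

If the two points differ, then $\Delta_0\ne0$ and $|\Delta_n|$ grows. At the first $n$ with $|\Delta_n|>\ell$, we have $|\Delta_n|\le\lambda_+\ell<1-\ell$. This is impossible for two points of $I$. Each small slice is therefore a single point, so $d=0$ and Theorem 1 applies.

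(b) Choose a concentric arc $I_1$, slightly shorter than $I$, with $(\lambda_--1)|I_1|>2$. Let $I_j$ be $I_1$ extended by $(j-1)\delta$ at each end, with $\delta$ small. Put $Q'=I_1\times\dots\times I_m$. Let $\mathcal D$ consist of the strong arcs in $Q'$ whose first coordinate runs over $I_1$. It contains segments parallel to $e$.

Along an admissible arc the first coordinate is monotone, which gives the length bounds. The arc lies in $I_2\times\dots\times I_{m+1}$, so coordinates $2,\dots,m$ of its image lie in $I_2,\dots,I_m$. The first coordinate of the image runs over a length of at least

$$\lambda_-(|I_1|-2\delta)>2+|I_1| .$$

It therefore crosses two complete lifts of $I_1$. The corresponding subarcs are at least $(1-\ell)/\lambda_+\ge\delta$ apart. Thus $\mathcal D$ is a double covering, and Theorem 2 applies. ∎

As an example, for integers $m\ge2$ and $k\ge1$ consider

$$x_n=20k\,x_{n-1}+75k^m x_{n-m}+g(x_{n-1},\dots,x_{n-m})\pmod 1, \tag{8}$$

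where $g$ is any periodic $C^2$ function of sufficiently small $C^1$ norm. For $g=0$ and $r=12k$, we have $\lambda_-\ge13.75k$ and $\lambda_+\le26.25k$. The strict inequalities used below persist for small $g$.

These maps satisfy $|\partial_mf|>1+\sum_{j<m}|\partial_jf|$. The linearized recurrence therefore contracts uniformly when solved backward, and all $m$ Lyapunov exponents are positive.

If $\ell\ge1/(30k)$, solving for the oldest variable shows that every point of $Q$ has at least $2k^{m-1}$ uniformly separated preimages in $Q$. So $\Lambda$ is nonempty and has entropy at least $\log(2k^{m-1})$. Theorems 3 and 4 give three regimes.

- For $\ell=1/(30k)$, we have $\rho(\xi_0)\to1$. No fixed ratio below one works for small disturbances, although the entropy and all the exponents can be arbitrarily large.
- For $\ell\ge1/(6k)$, partial control works with a fixed ratio below one for every small disturbance.
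- For $\ell$ close enough to 1, we have $\rho_+\le1/(12k)$. Here we apply Theorem 3 on the whole torus, with $\Sigma$ the set where the present variable equals the center of the excluded arc.

### C. Linear maps and the escape rate

The bounds nearly coincide for

$$x_n=a_1x_{n-1}+\dots+a_mx_{n-m}\pmod1,\qquad a_j\in\mathbb Z .$$

Assume that the characteristic polynomial has a simple root $\lambda=e^\chi>1$ that exceeds the moduli of all the others. A narrow cone around its eigenvector defines a dominant direction, and $M=\lambda$. Keep $Q=I^m$. The escape rate $\kappa$ is the exponential decay rate of the volume of the points that remain in $Q$ for $n$ steps.

**Theorem 5.** *For these maps,*

$$(\lambda-1)\ell-1\ \le\ \frac1{\rho_-}\ \le\ \min\{\lambda,\ (\lambda+1)\ell+1\}. \tag{9}$$

*Both $\rho_-$ and $\rho_+$ tend to $e^{-\chi}$ as $\ell\to1$. If all the Lyapunov exponents are positive, then*

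$$\Big|\frac1{\rho_-}-e^{\chi-\kappa}\Big|\le3 . \tag{10}$$

*Proof.* The orbits in a strong slice have the form $x_n+t\lambda^n$. The condition at time $n$ confines $t$ to intervals of length $\ell\lambda^{-n}$, repeated with period $\lambda^{-n}$. Each of them meets at most

$$N_k=\lfloor(\lambda^k+1)\ell\rfloor+1$$

of the intervals for time $n+k$. Iterating gives $\lambda^{kd}\le N_k$ for every $k\ge1$. Large $k$ shows that $d<1$, and $k=1$ gives $\lambda^d\le(\lambda+1)\ell+1$. Theorem 1 proves the right inequality in (9).

For the left one we may assume $(\lambda-1)\ell>1$. Let $g_j$ be the first coordinate of $DF^je$. The dominant gain is nonzero by (2), so $g_j/\lambda^j$ has a nonzero limit.

Fix a large $L$. With $u_0=1/(2|g_L|)$, the controller can place the first coordinate of $F^L(q_n)$ at the center of $I$ at every step. The next $L$ pushes move $x_{n+L}$ away from the center by at most $(\xi_0+u_0)\sum_{j<L}|g_j|$. Choose $\xi_0$ so that this equals $\ell/2$. The trajectory then stays in $Q$ from time $L+m$ on. As $L\to\infty$, we have $\xi_0\to0$ and $\xi_0/u_0\to(\lambda-1)\ell-1$.

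The limit as $\ell\to1$ follows from $\rho_-\ge1/\lambda$ and Theorem 3.

Finally, if all the exponents are positive, then $|a_m|\ge\lambda$. Each point has $|a_m|$ preimages, equally spaced in the oldest variable. For a point of $Q$, the number of them in $Q$ differs from $|a_m|\ell$ by at most one. Since $|\det DF|=|a_m|$, counting backward orbits gives $|e^{-\kappa}-\ell|\le1/|a_m|$. Thus $|e^{\chi-\kappa}-\lambda\ell|\le1$, and (10) follows from (9). ∎

The limit as $\ell\to1$ shows that Theorem 3 is sharp. Theorem 1 is also attained, for every $m$, by a variant of the construction in [1]. Take an odd integer $N\ge3$, an integer $\lambda\ge2N$, and the characteristic polynomial $(\zeta-\lambda)(\zeta-2)^{m-1}$. The variable

$$X_n=\sum_{j=0}^{m-1}\binom{m-1}{j}(-2)^jx_{n-j}$$

obeys $X_n=\lambda X_{n-1}+w_n$ modulo 1. Let $Q$ be the region $|X|\le\ell/2$, with $\ell=(N-1)/(\lambda-1)$. The same counting gives $\lambda^d\le N_1=N$.

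The states with $X=\sum_{j=1}^ki_j\lambda^{-j}$, for integers $|i_j|\le(N-1)/2$, form a safe set for $\xi_0=N\lambda^{-k}/2$ and $u_0=\lambda^{-k}/2$. Indeed, one iteration frees the last digit, and the control rounds the disturbance to a new one. Hence $\rho_-=M^{-d}=1/N$.

## IV. Future work

Our results concern small disturbances. The ratio in Theorem 2 is not optimized and may be larger than those computed in [8]. We have not verified our hypotheses for the three-dimensional Hénon map at the parameters used there.

Maps without a dominant direction need a different theory. For example, $x_n=\lambda x_{n-m}$ splits into $m$ independent one-dimensional problems. Its ratio does not depend on $m$, although $\chi=(\log\lambda)/m$, so the bound $\rho_-\ge e^{-\chi}$ fails in general.

A factor of about two also separates the two conditions of Theorem 4. The dimension formulas conjectured for typical chaotic saddles [18] predict a positive dimension along the most unstable direction precisely when $\kappa<\chi$. Together with (10), this suggests that $\kappa=\chi$ is the threshold for typical maps with uniform stretching. We have not proved this.

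## V. Conclusions

We have proved that a single control variable, weaker than the disturbance, can confine delay-coordinate maps with any number of positive Lyapunov exponents. This holds on open sets of maps and for every small disturbance. Hyperchaos alone is not sufficient, because the ratio is bounded below by $M^{-d}$, and $d$ can vanish while the entropy is arbitrarily large. The maximal Lyapunov exponent gives the sharp ratio $e^{-\chi}$ for thin obstacles. In the linear expanding family, the effect of an obstacle of finite size is to replace $e^{\chi}$ by $e^{\chi-\kappa}$, up to an additive constant.
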